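# Survival and Destruction of Quasiperiodic Order for Soft Particles in a Harmonic Trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study distinguishable particles, classical or quantum, with a Lifshitz–Petrich–Gaussian pair potential in a planar harmonic trap. The Fourier transform of the potential has two equally deep minima at wave numbers in the golden ratio. Simulations have suggested that the trap generically destroys the quasicrystal. We show rigorously when it does, in the limit of shallow minima and high density. Below an explicit cloud radius $R_c$ no density modulation survives, and this threshold is sharp. A much wider cloud, cooled below its freezing point, contains a quasicrystalline core or shell inside a fluid halo, and this persists under weak quantum fluctuations. No ansatz is made for the competing structures.

## 1. Introduction

A quasicrystal has Bragg peaks that fit into no reciprocal lattice. Lifshitz and Petrich [1] showed how two unstable wave numbers can favor such order through resonant triangles of wave vectors. Barkan, Diamant and Lifshitz [2] carried this idea over to soft particles, where entropy supplies the cubic coupling. Barkan, Engel and Lifshitz [3] then introduced the Lifshitz–Petrich–Gaussian (LPG) potentials and observed decagonal cluster quasicrystals in simulations.

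Later work treats quantum fluctuations [4,5] and the shape of the Fourier minima [6]. Closest to us is Ref. [7], which evaluates the functional of Ref. [2] on a list of candidate structures and finds a decagonal phase at the golden ratio. These studies rely on simulations or on such lists, so they cannot exclude an overlooked crystal or a disordered state. On the rigorous side, Sütő [8] proved that a partly negative Fourier transform produces patterns in high-density ground states, without identifying them as quasicrystals.

Cinti and Macrì [9] simulated 2048 LPG particles in a harmonic trap. They concluded that the competition between the oscillator length and the two wavelengths generically destroys the quasicrystal.

Here we treat their Hamiltonian, with the same five-coefficient family of potentials, in the limit of shallow minima and high density. We prove three results.

1. Among all translation-invariant states of the bulk functional, the first ordered phase reached on cooling is a quasicrystal.
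2. This phase occurs in the trapped $N$-particle Gibbs state, for any fixed oscillator length.
3. The trap destroys all order when the cloud is smaller than a sharp critical radius, set by the width of the Fourier minima.

Section 2 defines the model. Sections 3, 4 and 5 prove these results in turn, and Section 6 discusses their limits.

## 2. Model Hamiltonian and Methodology

We consider $N$ distinguishable particles in $\mathbb R^2$ with

$$H=-\lambda\sum_i\nabla_i^2+U,\qquad U=\sum_{i<j}V(x_i-x_j)+\gamma\sum_i|x_i|^2,$$

$$V(x)=e^{-\sigma^2|x|^2/2}\left(c_0+c_2|x|^2+c_4|x|^4+c_6|x|^6+c_8|x|^8\right).$$

Let $P$ be the probability density of the positions in the Gibbs state at temperature $t$, and $\mathbf E$ its expectation. For $\lambda=0$ this means $P\propto e^{-U/t}$. We write $\mu=\sum_i\delta_{x_i}$ and denote $L^2$ norms by $\|\cdot\|$.

Put $\tau=(1+\sqrt5)/2$ and $\Sigma=\{|k|=1\}\cup\{|k|=\tau\}$. The transform $\hat V(k)=\int Ve^{-ik\cdot x}dx$ is a Gaussian times a quartic polynomial in $|k|^2$. Prescribing minima of equal depth on $\Sigma$ imposes four linear conditions. In suitable energy units, the family of Ref. [3] is therefore

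$$\hat V=\hat a^2-\epsilon\hat W,\qquad \hat a(k)=e^{-|k|^2/4\sigma^2}(1-|k|^2)(1-|k|^2/\tau^2).$$

Here $\hat W=e^{-|k|^2/2\sigma^2}B(|k|^2)$, and $B$ is the cubic for which $\hat W=1$ and $\nabla\hat W=0$ on $\Sigma$. The minima have depth $\epsilon$. The width $\sigma>0$ is arbitrary and fixed.

The Thomas–Fermi profile is

$$\rho_{\rm TF}(x)=\rho_0\,n(x/R),\qquad n(y)=(1-|y|^2)_+,\qquad \rho_0=\sqrt{2N\gamma/\pi},\qquad R=\sqrt{\rho_0/\gamma}.$$

All limits are taken along sequences of parameters such that

$$\epsilon\to0,\quad R\to\infty,\quad \epsilon\rho_0\to\infty,\quad b=\epsilon\rho_0/t\in(0,\infty)\text{ is fixed},\quad \lambda/t\to\Lambda<\infty. \tag{1}$$

Since $t\to\infty$, any fixed $\lambda$ gives $\Lambda=0$.

Fix a radial Schwartz function $\psi$ such that $0\le\hat\psi\le1$, $\hat\psi=1$ near $\Sigma$, and $\hat\psi$ is supported in $1/2\le|k|\le2$. The weight of the structure factor near the two circles is

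$$\mathcal S=\frac{\mathbf E\|\psi*\mu\|^2}{\rho_0^2R^2}.$$

To describe local structure, let $\mathcal K$ be the set of bounded functions $u\ge-1$ with $(\nabla^2+1)(\nabla^2+\tau^2)u=0$. The relative density is $1+u$. Note that $a*u=0$ and $\psi*(1+u)=u$.

A *pattern* is a translation-invariant probability law on $\mathcal K$, with expectation $\langle\cdot\rangle$. This includes periodic, quasiperiodic and disordered states. Every pattern has $\langle u\rangle=0$, and we put $s^2=\langle u^2\rangle$. Its diffraction measure $S$ is defined by $\langle u(x)u(0)\rangle=\int e^{ik\cdot x}dS(k)$ and lives on $\Sigma$. The atoms of $S$ are the Bragg peaks, with intensities $I(k)=S(\{k\})$.

An ergodic pattern is a *quasicrystal* if it has three Bragg peaks that are linearly independent over $\mathbb Q$. No planar lattice contains three such vectors.

**Lemma 1.** *Let $\omega(x)=(1+|x|)^{-5}$. Every nonnegative tempered measure $\nu$ satisfies*

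$$\omega*\nu\le C\,\omega*|a*\nu|. \tag{2}$$

*If $a*\nu=1$, then $\nu=(1+u)dx$ with $u\in\mathcal K$. The set $\mathcal K$ is bounded in every $C^m$, hence compact under locally uniform convergence.*

*Proof.* Take a nonzero Schwartz function $\phi\ge0$ with $\hat\phi$ supported in $|k|\le1/2$. Then $\phi=\phi_1*a$ with $\phi_1$ Schwartz. Now (2) follows from $\omega\le C\omega*\phi$ and $\omega*|\phi_1|\le C\omega$.

If $a*\nu=1$, then $\hat a$ annihilates the transform of $u=\nu-1$. This gives the differential equation and $u=\psi*\nu$. All derivatives of $u$ are then bounded by (2). ∎

## 3. Bulk Quasicrystal: Thermal Fluctuations

Let $\Phi(u)=(1+u)\log(1+u)$. The functional of Refs. [2,7] is

$$F_\beta=\langle\Phi(u)\rangle-\tfrac{\beta}{2}s^2 .$$

Let $f(\beta)\le0$ be its minimum over all patterns, and define

$$\beta_c=\sup\{\beta: f(\beta)=0\},\qquad \beta_*=\frac3{\sqrt7}\log\frac{4+\sqrt7}{3}=0.9018\ldots$$

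**Theorem 1.** *We have $0.46<\beta_c<0.893$. For $\beta<\beta_c$ the only minimizer is $u=0$. For $\beta_c<\beta\le\beta_*$ every ergodic pattern with $F_\beta<0$ is a quasicrystal. In particular, this holds for every ergodic minimizer.*

The idea is that negative free energy requires more skewness than any state without quasicrystalline order can have. Counting resonant triangles goes back to Ref. [10]. The next lemma justifies it in the presence of diffuse scattering, using the transversality behind Zygmund's $L^4$ inequality [11].

**Lemma 2.** *Every ergodic pattern satisfies*

$$|\langle u^3\rangle|\le\sum_{k_1+k_2+k_3=0}\sqrt{I(k_1)I(k_2)I(k_3)}.$$

*Proof.* In this proof, norms are root mean squares. Let $v_1,v_2,v_3$ be bounded stationary fields on the given ergodic system, with spectra in $\Sigma$. Let $I_{\max}$ be the largest Bragg intensity of $v_1$. We claim that

$$|\langle v_1v_2v_3\rangle|\le C I_{\max}^{1/2}\|v_2\|\|v_3\|. \tag{3}$$

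Use a smooth partition of unity to write $v_i=\sum_A v_i^A$. The pieces have spectra in arcs $A$ of length $\delta$ with bounded overlap, and $\sum_A\|v_i^A\|^2\le\|v_i\|^2$.

The mean $\langle v_1^Av_2^{A'}v_3^{A''}\rangle$ vanishes unless $0\in A+A'+A''$. All triangles with side lengths in $\{1,\tau\}$ are nondegenerate. So for small $\delta$ each arc occurs in a bounded number of such triples, and the directions of $A'$ and $A''$ are uniformly nonparallel.

The chords of a short arc are nearly perpendicular to its direction. Hence $A'-A'$ and $A''-A''$ meet only at $0$. These sets contain the spectra of $|v_2^{A'}|^2$ and $|v_3^{A''}|^2$, so the two fields are uncorrelated by ergodicity. Thus $\|v_2^{A'}v_3^{A''}\|=\|v_2^{A'}\|\|v_3^{A''}\|$.

Cauchy–Schwarz now bounds the left side of (3) by $C\max_A\|v_1^A\|\,\|v_2\|\|v_3\|$. Letting $\delta\to0$ proves (3).

Let $u'$ be the finite sum of the Bragg components of $u$ with $I(k)\ge\eta$. By ergodicity each has constant modulus $\sqrt{I(k)}$, so $u'$ obeys the asserted bound. By (3), $\langle u^3\rangle-\langle u'^3\rangle=O(\sqrt\eta)$. Let $\eta\to0$. ∎

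**Lemma 3.** *Every ergodic pattern has $\langle u^3\rangle\le\sqrt8\,s^3$. If it is not a quasicrystal, then $\langle u^3\rangle\le\sqrt{2/3}\,s^3$.*

*Proof.* Call $\{\pm k_1,\pm k_2,\pm k_3\}\subset\Sigma$ a *triangle* if $k_1+k_2+k_3=0$. Identify the plane with $\mathbb C$. Each triangle containing $k$ comes from one decomposition $k=zk+(1-z)k$ with $\operatorname{Im}z>0$. There are four possibilities:

$$z=\tfrac12+\tfrac{\sqrt3}2i,\qquad \tfrac12+q\zeta i,\qquad \tfrac{1+q}2+\zeta i,\qquad \tfrac{1-q}2+\zeta i .$$

Here $(q,\zeta)=(\tau,\sin72^\circ)$ if $|k|=1$, and $(q,\zeta)=(1/\tau,\sin36^\circ)$ if $|k|=\tau$. Each $k$ thus has eight ordered decompositions. Cauchy–Schwarz bounds the sum in Lemma 2 by $(s^4)^{1/2}(8s^2)^{1/2}$, which is the first claim.

The numbers $q$, $\zeta^2=(5\pm\sqrt5)/8$ and $q^2\zeta^2=(5\pm2\sqrt5)/4$ are irrational. So for two distinct values $z,z'$ in the list, either the imaginary parts have an irrational ratio, or $z-z'=\pm q$. In both cases $1,z,z'$ are independent over $\mathbb Q$.

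If the pattern is not a quasicrystal, the triangles made of Bragg peaks are therefore disjoint. A triangle of total intensity $w$ contributes twelve terms, whose sum is at most $12(w/6)^{3/2}=\sqrt{2/3}\,w^{3/2}$. Since $\sum w\le s^2$, the second claim follows. ∎

**Lemma 4.** *If $h>0$ and $\langle u^3\rangle\le2s^3\sinh h$, then*

$$\langle\Phi(u)\rangle\ge\frac{h}{\sinh2h}\,s^2 .$$

*Proof.* We use the Chebyshev–Markov moment method [12]. By continuity in $h$ we may assume that $s>0$ and that the hypothesis is strict. From

$$0\le\langle(1+u)(u-s^2)^2\rangle=\langle u^3\rangle+s^2-s^4$$

we obtain $s<e^h$.

Let $v=se^h$ with probability $p=(1+e^{2h})^{-1}$, and $v=-se^{-h}>-1$ otherwise. Its first three moments are $0$, $s^2$ and $2s^3\sinh h$. Let $Q$ be the cubic tangent to $\Phi$ at both values of $v$. Since $\Phi''''>0$, we have $Q\le\Phi$. Since $\Phi'''<0$, the leading coefficient of $Q$ is negative. Hence

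$$\langle\Phi(u)\rangle\ge\langle Q(u)\rangle\ge\langle Q(v)\rangle=\langle\Phi(v)\rangle .$$

The last expression is the binary relative entropy $d(p'\|p)$, with $p'=p+s/(2\cosh h)$. Hoeffding's inequality [13, Theorem 1] states that, for $p<1/2$ and $p<p'<1$,

$$d(p'\|p)\ge\frac{\log((1-p)/p)}{1-2p}(p'-p)^2 .$$

The right side equals $hs^2/\sinh2h$. ∎

*Proof of Theorem 1.* With $2\sinh h=\sqrt8$, Lemmas 3 and 4 give $F_\beta\ge0$ for $\beta\le0.467$. With $2\sinh h=\sqrt{2/3}$, they give $F_\beta\ge0$ for $\beta\le\beta_*$ on every ergodic pattern that is not a quasicrystal. For $\beta<\beta_c$ we have $F_\beta\ge(\beta_c-\beta)s^2/2$, so the minimizer is $u=0$. It remains to show that $\beta_c<0.893$.

Let $q_1,\dots,q_5$ be the vertices of a regular pentagon of side 1. Its diagonals have length $\tau$. With independent uniform phases $\theta_j$, define the decagonal pattern

$$u=\frac{X-5}{8},\qquad X=\Big|\sum_{j=1}^5e^{i(q_j\cdot x+\theta_j)}\Big|^2 .$$

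The moment $\langle X^m\rangle$ is the sum of the squared multinomial coefficients $\binom{m}{m_1,\dots,m_5}^2$. For $m=0,\dots,6$ this gives

$$1,\quad5,\quad45,\quad545,\quad7885,\quad127905,\quad2241225 .$$

Let $\langle\cdot\rangle_*$ be the expectation with weight $u^2/s^2=(X-5)^2/20$. The moments of $X$ of orders $0$ to $4$ under this weight are $1,11,178,3134,57965$. Moreover,

$$\frac{2\langle\Phi(u)\rangle}{s^2}=\langle g(u)\rangle_*,\qquad g(u)=\frac{2(\Phi(u)-u)}{u^2}=2\int_0^1\frac{1-\alpha}{1+\alpha u}\,d\alpha .$$

These five moments are reproduced by a three-point law on $0$ and the two roots $X_\pm$ of $90X^2-2573X+15994$. Its data are listed below, with the last two columns rounded up.

| $X$ | weight | $g((X-5)/8)$ |
|---|---|---|
| $0$ | 0.2321 | 1.3169 |
| $9.13498\ldots$ | 0.3819 | 0.8620 |
| $19.45390\ldots$ | 0.3862 | 0.6678 |

Since $g^{(5)}<0$, the quartic that interpolates $g((X-5)/8)$ at $0$ and is tangent to it at $X_\pm$ lies above it for $X\ge0$. The three-point law integrates this quartic exactly. Therefore $\langle g(u)\rangle_*<0.8928$, and $f(0.8928)<0$. ∎

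The proof shows that each of these quasicrystals has two triangles of Bragg peaks with a common side. At most one of them is equilateral. Both circles therefore carry peaks, and some of these meet at the pentagonal angles.

## 4. Trapped Quasicrystal: Thermal and Quantum Fluctuations

The particles near the point $Ry$ are described by

$$\nu_y=\rho_0^{-1}\sum_i\delta_{x_i-Ry},$$

with $y$ uniform in the unit disc. Convergence of measures is tested against continuous functions that are $O(|x|^{-6})$. The local inverse temperature is $\beta(y)=b\,n(y)$.

**Theorem 2.** *Assume (1) and $\epsilon R^2\to\infty$. Every subsequence has a further subsequence along which $(y,\nu_y)$ converges in law to $(y,\,n(y)(1+u)dx)$. Given $y$, the law of $u$ is a pattern $\mathbb P_y$, and*

$$\int n(y)\left[F_{\beta(y)}(\mathbb P_y)-f(\beta(y))\right]dy\le Cb\Lambda. \tag{4}$$

*(i) Let $\Lambda=0$. For almost every $y$, the cloud is uniform if $\beta(y)<\beta_c$, and almost every ergodic component of $\mathbb P_y$ is a quasicrystal if $\beta_c<\beta(y)\le\beta_*$.*

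*(ii) Let $\Lambda>0$, and fix $b>\beta_c$ and $\beta_1\in(\beta_c,\min(b,\beta_*))$. In the region $\beta_1\le\beta(y)\le\beta_*$, the components that are not quasicrystals have probability $O(\Lambda)$.*

For every $b>\beta_c$, the quasicrystal in (i) thus occupies a positive fraction of the cloud. The guaranteed region is a central disc if $b\le\beta_*$, and an annulus otherwise. If $\gamma$ and $\lambda$ are fixed, then (1) already implies $\epsilon R^2\to\infty$ and $\Lambda=0$. The oscillator length may therefore take any value, including either wavelength of the potential.

The next three lemmas assume only (1). We set

$$T(x)=(\gamma|x|^2-\rho_0)_+,\qquad \tilde\mu=\mu-\rho_{\rm TF},\qquad \Theta=\rho_0^2(1+\epsilon R^2),$$

$$\mathcal D(\mu)=\tfrac12\|a*\tilde\mu\|^2+\int T\,d\mu .$$

**Lemma 5.** *There is a number $E_1$, independent of $\mu$, such that uniformly over nonnegative measures $\mu$ of mass $N$ with finite second moment,*

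$$\tfrac12\iint V\,d\mu\,d\mu+\gamma\int|x|^2d\mu=E_1+\mathcal D-\tfrac\epsilon2\|\psi*\mu\|^2+o(\Theta+\mathcal D).$$

*Proof.* Put $A=a*a$, an even kernel of integral 1. Since $\rho_{\rm TF}+\gamma|x|^2=\rho_0+T$, the function $A*\rho_{\rm TF}+\gamma|x|^2-A*T$ is constant. Expand around $\rho_{\rm TF}$ and use $\int d\tilde\mu=0$. The energy with $V$ replaced by $A$ then equals

$$\text{const}+\mathcal D+\int J\,d\tilde\mu,\qquad J=A*T-T .$$

Inside the cloud $J=A*T$. Outside it, $J=A*\rho_{\rm TF}+O(\gamma)$. The rapid decay of $A$ gives

$$|J|\le C(m+T/R),\qquad m(x)=\gamma R\left(1+\big||x|-R\big|\right)^{-5}.$$

We have $m\le C\,m*\omega$, $\|m\|^2\le C\rho_0^2/R$ and $\rho_{\rm TF}\le2\gamma R\,\big||x|-R\big|$. By (2),

$$\int m\,d\mu\le C\int m\;\omega*\big(|a*\rho_{\rm TF}|+|a*\tilde\mu|\big)\le C\rho_0^2/R+C\rho_0\sqrt{\mathcal D/R}.$$

Likewise $\int m\rho_{\rm TF}\le C\rho_0^2/R$. Thus $\int J\,d\tilde\mu=O(R^{-1/2})(\rho_0^2+\mathcal D)$.

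Next, $|\hat W-\hat\psi^2|\le C\hat a^2$. Indeed, the difference vanishes to second order on $\Sigma$, and $B$ is only cubic. The quadratic form with this symbol therefore differs between $\mu$ and $\rho_{\rm TF}$ by at most $C(\rho_0R\sqrt{\mathcal D}+\mathcal D)$. After multiplication by $\epsilon$, this is at most $C\sqrt\epsilon\,(\Theta+\mathcal D)$. ∎

Define the normalized entropy

$$\mathcal H=\frac1{\rho_0R^2}\left[\int P\log P+N\log\frac N{\rho_0}\right]-\int n\log n\,dy .$$

Our trial modulations are finite sums

$$v(x)=\rho_0\sum_j\chi_j(x/R)\,u_j(x),\qquad u_j\in\mathcal K .$$

The $\chi_j$ are fixed smooth functions with $0\le\chi_j\le n$ and disjoint compact supports in the open unit disc. Put $n_v(y)=n(y)+v(Ry)/\rho_0\ge0$.

For a Schwartz kernel $w$, the bound $\|\chi((\cdot-z)/R)-\chi(\cdot/R)\|\le|z|\,\|\nabla\chi\|$ gives

$$\Big\|w*v-\rho_0\sum_j\chi_j(\cdot/R)\,w*u_j\Big\|\le C\rho_0\int|z||w(z)|\,dz. \tag{5}$$

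In particular $\|a*v\|=O(\rho_0)$. For $0\le\alpha\le1$, let $G_\alpha$ be the centered Gaussian of variance $2\alpha(1-\alpha)\lambda/t$ per coordinate.

**Lemma 6.** *We have $\mathbf E\mathcal D=O(\Theta)$. Moreover, uniformly in the $u_j$,*

$$\begin{aligned}\mathbf E\mathcal D+\epsilon\rho_0^2R^2\Big(\frac{\mathcal H}b-\frac{\mathcal S}2\Big)\le{}&\frac12\int_0^1\Big(\|a*G_\alpha*v\|^2-\epsilon\|\psi*G_\alpha*v\|^2\Big)d\alpha\\&+\frac{\epsilon\rho_0^2R^2}b\int(n_v\log n_v-n\log n)\,dy+o(\Theta).\end{aligned} \tag{6}$$

*Proof.* We use Feynman's variational principle [14]. By the Feynman–Kac formula, $P$ is the marginal of a Gibbs measure on closed paths $X+B_\alpha$. The reference measure is $dX$ times the law of $N$ independent Brownian bridges, each with marginals $G_\alpha$. The Gibbs measure minimizes $t$ times the relative entropy plus the mean of $\int_0^1U(X+B_\alpha)\,d\alpha$.

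At the minimizer every time slice has law $P$, and the relative entropy is at least $\int P\log P$. Compare it with independent starting points of density $p$ and free bridges. This gives

$$\mathbf EU+t\int P\log P\le tN\int p\log p+\int_0^1 d\alpha\int U\,(G_\alpha*p)^{\otimes N}. \tag{7}$$

For $\lambda=0$ this is the classical Gibbs principle.

Choose $Np=c(\rho_{\rm TF}+v)$, where $c$ normalizes $p$. The differential equation expresses $u_j$ as the Laplacian of a uniformly bounded function. Integrating by parts gives $\int v=O(\rho_0)$, so $c=1+O(R^{-2})$.

Since $n\in H^1$, Plancherel's theorem and dominated convergence give

$$\|G_\alpha*\rho_{\rm TF}-\rho_{\rm TF}\|+\|\psi*\rho_{\rm TF}\|=o(\rho_0). \tag{8}$$

For $\mu_\alpha=G_\alpha*Np$ we also have $\int T\,d\mu_\alpha\le C\int m\rho_{\rm TF}=o(\rho_0^2)$. Consequently

$$\mathcal D(\mu_\alpha)=\tfrac12\|a*G_\alpha*v\|^2+o(\rho_0^2),\qquad \|\psi*\mu_\alpha\|^2=\|\psi*G_\alpha*v\|^2+o(\rho_0^2R^2).$$

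Apply Lemma 5 on both sides of (7). The diagonal terms $i=j$ contribute $O(N)=o(\Theta)$, because $V$ is bounded and $\epsilon\rho_0\to\infty$. We obtain (6) with error $o(\Theta+\mathbf E\mathcal D)$.

Finally, (2) gives $\mathcal S\le C+C\,\mathbf E\mathcal D/(\rho_0R)^2$. Comparing $P$ with a Gaussian gives

$$\int P\log P\ge-\mathbf E\sum_i|x_i|^2/R^2-N\log(\pi R^2).$$

As $|x|^2/R^2\le1+T/\rho_0$, it follows that $\mathcal H\ge-C-\mathbf E\mathcal D/(\rho_0R)^2$. Taking $v=0$ now yields $\mathbf E\mathcal D=O(\Theta)$, which also reduces the error to $o(\Theta)$. ∎

The next step uses local limits in the manner of Sandier and Serfaty [15].

**Lemma 7.** *Subsequential limits $\mathbb P_y$ exist as described in Theorem 2. Along such a subsequence,*

$$\mathcal S\to\int n^2\langle u^2\rangle_y\,dy,\qquad \liminf\mathcal H\ge\int n\,\langle\Phi(u)\rangle_y\,dy\ge0 .$$

*Proof.* Since $\mathbf E\mathcal D=o(\rho_0^2R^2)$, inequality (2) gives

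$$a*\nu_y(0)=n(y)+o(1),\qquad \omega*\nu_y(0)\le Cn(y)+o(1). \tag{9}$$

The errors tend to zero in $L^2(dy\otimes P)$, with $y$ ranging over the whole plane.

The second relation gives tightness. Translating $\nu_y$ by $z$ amounts to moving $y$ by $z/R\to0$, so the limit is translation invariant for almost every $y$. The first relation then gives $a*\nu\equiv n(y)$, and Lemma 1 identifies the limit. The second relation also makes $(\psi*\nu_y(0))^2$ uniformly integrable, and negligible outside the disc. This proves the formula for $\mathcal S$.

For the entropy, divide the plane into squares of fixed side $\ell$, with centers $x_c$ and occupation numbers $N_c$. The configurations with given $(N_c)$ have volume

$$N!\prod_c\frac{\ell^{2N_c}}{N_c!}\le\prod_c\Big(\frac{N\ell^2}{N_c}\Big)^{N_c}.$$

Compare the law of $(N_c)$ with independent geometric variables of ratios $e^{-e_c}$, where $e_c=\eta(1+|x_c|^2/R^2)$. Its Shannon entropy is at most

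$$\sum_c\big[e_c\mathbf EN_c-\log(1-e^{-e_c})\big]\le C\eta N+C_{\eta,\ell}R^2 .$$

This entropy is $o(N)$, since $\eta$ is arbitrary and $N/R^2\to\infty$. Hence

$$\int P\log P\ge\mathbf E\sum_cN_c\log\frac{N_c}{N\ell^2}-o(N).$$

Average over translations of the grid, and put $n_\ell(y)=\ell^{-2}\nu_y([-\ell/2,\ell/2)^2)$. We get

$$\mathcal H\ge\mathbf E\int n_\ell\log n_\ell\,dy-\int n\log n\,dy-o(1).$$

Outside the unit disc, use $x\log x\ge-Mx-e^{-1-M}$ with $M=L(|y|^2-1)$. The bound on $\mathbf E\int T\,d\mu$ shows that this region contributes at least $-\pi/(eL)-o(1)$, for any fixed $L>0$.

Inside the disc, Fatou's lemma gives the lower bound $\int n\log n+\int n\langle\Phi(u_\ell)\rangle_y$, where $u_\ell$ is the average of $u$ over the square. Let $L\to\infty$ and $\ell\to0$, using the uniform smoothness of $\mathcal K$. Nonnegativity follows from Jensen's inequality. ∎

*Proof of Theorem 2.* Divide the unit disc into thin annuli $\mathcal A_j$. Draw $u_j$ from a minimizer of $F_{\beta_j}$, where $\beta_j$ is a value of $\beta(y)$ on $\mathcal A_j$. Take $\chi_j$ supported in $\mathcal A_j$.

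Average (6) over the $u_j$, discard $\mathbf E\mathcal D\ge0$, and divide by $\epsilon\rho_0^2R^2\sim\Theta$. The term $\|a*G_\alpha*v\|^2=O(\rho_0^2)$ disappears in the limit. The term with $\psi$ is evaluated by (5), together with

$$\langle(G_\alpha*u_j)^2\rangle\ge(1-C\lambda/t)\langle u_j^2\rangle .$$

Now let $\chi_j\uparrow n\mathbf 1_{\mathcal A_j}$ and refine the annuli. This is allowed because $F_\beta$ is Lipschitz in $\beta$, uniformly over patterns. By Lemma 7,

$$\frac1b\int nF_{\beta(y)}(\mathbb P_y)\,dy\le\frac1b\int nf(\beta(y))\,dy+C\Lambda,$$

which is (4).

The functional $F_\beta$ is affine in the law. For $\Lambda=0$, almost every ergodic component is therefore a minimizer, and Theorem 1 gives (i). In the region of (ii), a component that is not a quasicrystal exceeds the minimum by at least $|f(\beta_1)|>0$. Markov's inequality gives (ii). ∎

## 5. Trapped Quasicrystal: The Critical Radius

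We now consider clouds of radius at most of order $\epsilon^{-1/2}$. Confinement is known to localize rotons through the density profile [16]. The threshold below comes from the finite length of the chords of the cloud. Define

$$\xi=\min_\Sigma|\nabla\hat a|=2\min\left\{\tau^{-1}e^{-1/4\sigma^2},\,e^{-\tau^2/4\sigma^2}\right\},\qquad R_c=\frac{\pi\xi}{2\sqrt\epsilon}.$$

To leading order, $R_c=\frac\pi2\sqrt{\hat V''/(2|\hat V|)}$, evaluated at the flatter minimum. The corresponding particle number is $N_c=\frac\pi2\gamma R_c^4$.

**Theorem 3.** *Assume (1) and $R/R_c\to r<\infty$.*

*(i) If $r<1$, then $\mathcal S\to0$ for every $b$ and $\Lambda$. All local limits are uniform.*

*(ii) If $r>1$, then $\liminf\mathcal S>0$ whenever $b$ exceeds a constant depending on $r$, $\sigma$ and $\Lambda$.*

*Proof.* Here $\Theta$ is of order $\rho_0^2$, and $\epsilon R^2\to\kappa=r^2\pi^2\xi^2/4$.

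(i) Inequality (6) with $v=0$ and Lemma 7 give

$$\mathbf E\|a*\tilde\mu\|^2\le\kappa\rho_0^2\mathcal S+o(\rho_0^2). \tag{10}$$

We oppose this with an uncertainty principle. Fix $\eta>0$. Write $\hat\psi^2=\sum_j\hat\psi_j^2$ as a finite sum of smooth pieces with small supports, and put $g_j=\psi_j*\mu$.

If the support of $\hat\psi_j$ meets $\Sigma$, choose axes so that $\Sigma$ is locally an almost flat graph $k_1=\Gamma(k_2)$. For small enough supports,

$$|\hat a(k)|\ge(1-\eta)\,\xi\,|k_1-\Gamma(k_2)|\quad\text{on }\operatorname{supp}\hat\psi_j .$$

The lowest level of a deep square well approaches that of the infinite well. So there is $M=M(\eta)$ such that every $\varphi\in H^1(\mathbb R)$ satisfies

$$\int|\varphi'|^2+\frac M{R^2}\int_{|x_1|>R}|\varphi|^2\ge(1-\eta)\frac{\pi^2}{4R^2}\int|\varphi|^2 .$$

Apply this to the Fourier transform of $g_j$ in $x_2$, multiplied by $e^{-i\Gamma(k_2)x_1}$, and integrate over $k_2$. By (9), $\mathbf E\int_{|x|>R}|g_j|^2=o(\rho_0^2R^2)$. Therefore

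$$\mathbf E\|a*g_j\|^2\ge(1-\eta)^3\frac{\pi^2\xi^2}{4R^2}\,\mathbf E\|g_j\|^2-o(\rho_0^2).$$

For supports that miss $\Sigma$, the same bound holds for large $R$, because $|\hat a|$ is bounded below there.

Sum over $j$. By (8), $\|a*\psi*\mu\|\le\|a*\tilde\mu\|+o(\rho_0)$, so

$$\mathbf E\|a*\tilde\mu\|^2\ge(1-\eta)^3\frac{\pi^2\xi^2}4\rho_0^2\mathcal S-o(\rho_0^2).$$

Choose $\eta$ with $(1-\eta)^3>r^2$. Then (10) forces $\mathcal S\to0$, and Lemma 7 shows that the local limits are uniform.

(ii) The infimum of $\|\partial_1\chi\|^2/\|\chi\|^2$ over smooth $\chi\ge0$ supported in the open unit disc is $\pi^2/4$. It is approached by functions concentrated near a diameter. We may thus choose $0\le\chi\le n$ with $\xi^2\|\partial_1\chi\|^2<\kappa\|\chi\|^2$.

Take $v=\rho_0\chi(x/R)\cos(k_0x_1)$, where $k_0\in\{1,\tau\}$ is the radius at which $|\nabla\hat a|=\xi$. By Plancherel's theorem, the first term on the right of (6) is

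$$\frac{\rho_0^2}4\left(\xi^2\|\partial_1\chi\|^2-\kappa\|\chi\|^2\right)\int_0^1\hat G_\alpha(k_0)^2\,d\alpha+o(\rho_0^2).$$

This is at most $-c\rho_0^2$, with $c>0$ independent of $b$. The entropy term on the right is at most $C\kappa\rho_0^2/b$. The left side is at least $-\kappa\rho_0^2\mathcal S/2-o(\rho_0^2)$. For large $b$ we conclude that $\liminf\mathcal S>0$. ∎

## 6. Conclusion

For LPG potentials with shallow minima, a harmonic trap does not generically destroy quasiperiodic order. The relevant comparison is between the cloud radius and $R_c$, the scale set by the width of the Fourier minima. Below $R_c$ the cloud is unmodulated. Far above it, the fluid freezes into a quasicrystal, which persists under weak quantum fluctuations.

These results are asymptotic, and they do not dispute the data of Ref. [9] at its particular parameters. The Bragg peaks belong to the local limit; we do not claim infinite-range order at fixed $\epsilon$. Quasicrystalline order is proved in the window $\beta_c<\beta\le\beta_*$, which contains $[0.893,0.9018]$. We have not proved that the minimizer has full tenfold symmetry, or that it remains a quasicrystal at lower temperatures, as the comparison in Ref. [7] suggests. These questions, and the effect of Bose exchange, are left open.
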